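# Multi-photon key rate of the unbalanced phase-encoded BB84 protocol

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lossy phase modulator makes the two pulses of a phase-encoded BB84 signal unequal. Existing security proofs for this unbalanced protocol give up all signals above a fixed photon number, and their key rates vanish in proportion to the transmissivity $\kappa$ of the modulator. We give a proof without a photon-number cutoff. It covers coherent attacks, finite keys and the threshold detectors of the original setup. Together with matching attacks, it shows that the optimal key rate at transmittance $\eta$ is $\Theta\big(p\eta+(\eta-2p)_+^2/\eta\big)$, where $p=\kappa/(1+\kappa)$. For $\kappa\ll\eta$ the rate reaches the beam-splitting bound and exceeds the earlier rates by a factor of order $1/\kappa$. For $\eta\ll\kappa$ the single-photon rate is optimal to first order. The linear scaling at strong imbalance survives dark counts and error rates up to 11%.

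---

Quantum key distribution (QKD) lets two parties, Alice and Bob, create a key that is secret from an eavesdropper, Eve. Fibre implementations of the BB84 protocol [1] often encode each signal in the relative phase of two laser pulses. Only one pulse passes through Alice's phase modulator, so their intensities differ by its transmissivity $\kappa$.

This imbalance was first examined in Ref. [2]. Ferenczi, Narasimhachar and Lütkenhaus [3] proved security using tagging [4] and decoy states [5], and Sunohara, Tamaki and Imoto [6] showed that the usual single-photon formula remains valid. Reference [3] anticipated that a treatment of the multi-photon signals would help considerably at strong imbalance. Li and Lütkenhaus [7] kept the signals up to a cutoff photon number and found numerically higher rates at low loss; see also Ref. [8]. They asked whether multi-photon signals can contribute significantly when the loss or the asymmetry is large. With a fixed cutoff, all of these rates are $O(\kappa\eta)$ at transmittance $\eta$.

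At strong imbalance the setup resembles Bennett's scheme with a bright reference pulse [9]. Rates linear in $\eta$ are known for such schemes, but with other receivers. They use a second, phase-locked laser [10], photon-number-sensitive detectors [11], or a separate monitoring detector [12]. Removing the detector assumptions was left open in Ref. [11].

In this work we determine the optimal key rate $R^*$ of the unmodified setup on a pure-loss channel. With $p=\kappa/(1+\kappa)$ and $x_+=\max(x,0)$, we prove

$$R^*=\Theta\!\left(p\eta+\frac{(\eta-2p)_+^2}{\eta}\right),\tag{1}$$

with constants independent of $\kappa$ and $\eta$. We also find the exact leading term for $\eta\ll p$ and for $p\ll\eta$. In particular, the rate does not vanish as $\kappa\to0$. The security proof behind the lower bound applies to arbitrary observed data and to coherent attacks.

## I. Protocol setup and proof techniques

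### A. Unbalanced phase-encoded protocol

We use the lossless-interferometer model of Ref. [3] and write

$$\xi=\frac1{1+\kappa},\qquad p=1-\xi\le\tfrac12,\qquad s=\xi p,\qquad c=1-2p .$$

Alice sends the coherent pulses $|e^{i\theta}\sqrt{\xi m}\rangle\,|i^xe^{i\theta}\sqrt{pm}\rangle$ with a uniformly random phase $\theta$. The values $x\in\{0,2\}$ form the even basis and $x\in\{1,3\}$ the odd basis. The bit within each basis is uniform. The modulated pulse has intensity $\mu=pm$.

Bob selects the even or odd basis and records the clicks of two threshold detectors in three time slots. Interference occurs in the middle slot. The transmittance $\eta$ includes the channel, the common detector efficiency and the factor $1/(2\xi)$ of Bob's interferometer. All of this loss is attributed to Eve.

Our proof uses the $N$ rounds in which Alice chooses the even basis and one fixed intensity. In each round Bob independently chooses one of three actions, and he announces his choices after the transmission.

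* **Key round** (probability $1-2q$). He measures in the even basis and announces whether exactly one detector clicked in the middle slot. If so, Alice's bit joins the sifted key. Outside clicks are ignored.
* **Even test** (probability $q$). He measures in the even basis. His clicks and Alice's bit are disclosed.
* **Odd test** (probability $q$). He measures in the odd basis. Only his clicks are disclosed.

All rates are per pulse pair and assume a biased basis choice. We therefore also drop the sifting factor $1/2$ from earlier results.

Let $h$ be the binary entropy, with $h(x)=1$ for $x\ge1/2$, and put $\phi(f)=1-h\big(\tfrac{1-f}2\big)$. The power series of $\phi$ in $f^2$ has positive coefficients. Hence $\phi$ is increasing and convex on $[0,1]$, and

$$\frac{f^2}{2\ln2}\le\phi(f)\le f^2 .\tag{2}$$

### B. Proof techniques

We rely on three standard results.

1. **Uncertainty relation and leftover hashing** [13]. For a subnormalized state of $n_{\rm s}$ qubits, with outcome strings $\mathbf Z$ and $\mathbf Y$ in two conjugate bases, $H_{\min}^{\epsilon}(\mathbf Z|{\rm Eve})+H_{\max}^{\epsilon}(\mathbf Y|{\rm Bob})\ge n_{\rm s}$. Two-universal hashing of $\mathbf Z$ to $l$ bits gives a key with secrecy parameter $2\epsilon+\frac12\,2^{(l-H_{\min}^\epsilon)/2}$.
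2. **Azuma–Hoeffding inequality** [14]. A sum of $N$ indicator variables differs from the sum of their probabilities conditioned on the past by more than $N\delta$ with probability at most $2e^{-2N\delta^2}$.
3. **Upper bound on the key** [15]. For independent copies of a classical-classical-quantum state, the key rate under any public discussion is at most the mutual information of Alice and Bob conditioned on Eve.

Several ideas come from earlier work. The use of Alice's reduced state to limit phase errors follows Koashi [10]. The decomposition in Bob's total photon number, and the virtual test rounds treated with Azuma's inequality, follow Tamaki *et al.* [11]. Our attacks refine the filtered photon-number splitting of Acín, Gisin and Scarani [16].

The new steps are a phase-error inequality valid for every photon number, the use of double clicks in place of a reference monitor, and a block attack that reproduces the lossy channel exactly.

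## II. Multi-photon contribution

### A. Alice's signal states

Let $|0\rangle$ and $|1\rangle$ denote one photon in the reference pulse and in the modulated pulse. An $n$-photon signal is $|\varphi_x\rangle^{\otimes n}$, where

$$|\varphi_x\rangle=\sqrt\xi\,|0\rangle+i^x\sqrt p\,|1\rangle,\qquad\langle\varphi_0|\varphi_2\rangle=c .$$

In the even basis we replace Alice's bit by a qubit $A$, prepared in an equal superposition, that controls the sign of the modulated pulse. Measuring $\sigma_z^A$ returns her bit. The two coherent signals have overlap $e^{-2\mu}$, so a measurement of $\sigma_x^A$ gives $-1$ with probability

$$\omega=\tfrac12(1-e^{-2\mu}),\tag{3}$$

independently in each round. This holds even if Eve knows $\theta$.

### B. Bob's detection

Bob's measurements commute with the number $k$ of arriving photons. We define all operators on $(\mathbb C^2)^{\otimes k}$, which contains the $k$-photon space, and take the direct sum over $k$. Write $P[\psi]=|\psi\rangle\langle\psi|$.

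A single photon reaches middle-slot detector $y$ according to the operator

$$M_y=\tfrac12P\big[\sqrt p\,|0\rangle+i^y\sqrt\xi\,|1\rangle\big],$$

where $y\in\{0,2\}$ in the even basis and $y\in\{1,3\}$ in the odd basis. Indices are taken modulo 4. The expectation $\langle\varphi_x|M_y|\varphi_x\rangle$ equals $2s$, $s$ and $0$ for $y-x=0$, $\pm1$ and $2$.

In the middle slot, the events "detector $y$ is silent", "both are silent" and "only $y$ clicks" have the operators

$$\hat V_y=(1-M_y)^{\otimes k},\qquad\hat V={\rm diag}(\xi,p)^{\otimes k},\qquad\hat S_y=\hat V_{y+2}-\hat V .$$

From them we form

$$\begin{aligned}
\hat C&=P[0]_A\otimes\hat S_0+P[1]_A\otimes\hat S_2&&\text{(only the correct detector clicks)},\\
\hat B&=P[0]_A\otimes\hat S_2+P[1]_A\otimes\hat S_0&&\text{(only the wrong detector clicks)},\\
\hat E&=1-P[0]_A\otimes\hat V_2-P[1]_A\otimes\hat V_0&&\text{(the wrong detector clicks)},\\
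\hat D_{\rm e}&=1-\hat V_0-\hat V_2+\hat V&&\text{(double click, even basis)},\\
\hat D_{\rm o}&=1-\hat V_1-\hat V_3+\hat V&&\text{(double click, odd basis)}.
\end{aligned}$$

A middle click has the operator $\hat W=1-\hat V=\hat C+\hat E$. A click in any slot corresponds to the projector $\hat Y$ onto $k\ge1$. We have $\hat B\le\hat E$ and $\hat C\le1-\hat E$.

Until Sec. III C we consider an arbitrary state of $A$ and Bob's input with $\langle(1-\sigma_x^A)/2\rangle\le\omega$. Letters without hats denote expectation values in this state. The sifting probability is $S=C+B$.

### C. The error-free subspace

Since $1-M_2=\frac12(1+P[\varphi_0])$, and similarly for $M_0$, the eigenvalues of $1-\hat E$ are $1,\frac12,\frac14,\dots$ The kernel of $\hat E$ has the projector $\Pi=\sum_k\Pi_k$, with

$$\Pi_k=P[0]_A\otimes P[\varphi_0]^{\otimes k}+P[1]_A\otimes P[\varphi_2]^{\otimes k}.$$

On the complement $\Pi^\perp$ we have $1-\hat E\le\frac12\le\hat E$. Therefore

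$$\Pi^\perp\le2\hat E,\qquad\Pi^\perp\hat C\,\Pi^\perp\le\hat E .\tag{4}$$

Let $J={\rm diag}(1,-1)^{\otimes k}$ and $\hat F=\sigma_x^A\otimes J$. The operator $J$ exchanges the labels 0 and 2 of both signals and detectors. Thus $\hat F$ commutes with $\hat C$, $\hat B$, $\hat E$ and $\Pi_k$.

Define

$$w_k=1-(1-2s)^k,\qquad v_k=1-(1-s)^k,\qquad d_k=2v_k-w_k .$$

Evaluation on the two vectors spanning the range of $\Pi_k$ gives

$$\Pi_k\hat C\,\Pi_k=w_k\Pi_k,\qquad\Pi_k\hat D_{\rm o}\Pi_k=d_k\Pi_k,\qquad\Pi_k\sigma_x^A\Pi_k=c^k\hat F\,\Pi_k .\tag{5}$$

Put $\pi_k=\langle\Pi_k\rangle$ and $\tilde\pi_k=\langle\hat F\Pi_k\rangle$, so that $|\tilde\pi_k|\le\pi_k$. Write $\bar w=\sum_k\pi_kw_k$, and define $\bar d$ and $\bar v=(\bar w+\bar d)/2$ in the same way.

For any positive operator $\hat X$, the triangle inequality on a purification gives

$$\big|\langle\hat X\rangle^{1/2}-\langle\Pi\hat X\Pi\rangle^{1/2}\big|\le\langle\Pi^\perp\hat X\Pi^\perp\rangle^{1/2}.$$

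We apply this to $\hat C$, $\hat D_{\rm o}$ and $(1-\sigma_x^A)/2$. Equations (4) and (5) then yield

$$|\sqrt{\bar w}-\sqrt C|\le\sqrt E,\qquad|\sqrt{\bar d}-\sqrt{D_{\rm o}}|\le\sqrt{2E},\tag{6}$$

$$\tfrac12\sum_k(\pi_k-c^k\tilde\pi_k)\le\Omega:=(\sqrt\omega+\sqrt{2E})^2 .\tag{7}$$

Equation (4) also gives $\sum_{k\ge1}\pi_k\ge Y-2E$.

### D. Double clicks limit the photon number

Eve would gain by sending bright signals when she knows the bit and dim ones otherwise. Double clicks expose this strategy. We show that

$$\sum_k\pi_kw_k^2\le\Gamma:=16(D_{\rm e}+D_{\rm o})+12pW .\tag{8}$$

Bob's first beamsplitter routes a photon in $|0\rangle$ to the middle slot with probability $p$, and a photon in $|1\rangle$ with probability $\xi$. Its Kraus operators are diagonal. The routed photons are measured with the vectors $|\chi_y\rangle=(|0\rangle+i^y|1\rangle)/\sqrt2$. For $L\ge1$ routed photons, the two double-click projectors sum to $2-\sum_yP[\chi_y]^{\otimes L}$.

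For $L=2$ this sum is at least $P[00]+P[11]$. For $L\ge3$ it is at least $1/2$, because the Gram matrix of the four vectors $|\chi_y\rangle^{\otimes L}$ has the eigenvalues

$$1+2^{1-L/2}\cos(\pi L/4+\pi j/2)\le\tfrac32,\qquad j=0,1,2,3 .$$

Hence $\hat D_{\rm e}+\hat D_{\rm o}\ge\hat T/2$, where $\hat T$ is diagonal. Its entry $T$ on a basis string is the probability that at least two photons of the same type are routed to the middle slot. It suffices to show $w_k^2\le8T+12pW$ on every basis string.

If the string contains at least two ones, then $T\ge\xi^2\ge1/4$ and the claim holds.

Otherwise it contains at least $k-1$ zeros. Put $z_j=1-\xi^j$. For $k\ge2$, conditioning on the first routed photon gives

$$T\ge\sum_{j=1}^{k-1}p\,\xi^{j-1}z_{k-1-j}\ge\frac{z_{k-1}}{k-1}\sum_{j=0}^{k-2}z_j\ge\tfrac12z_{k-1}z_{k-2}.$$

The second step is Chebyshev's sum inequality, and the third uses $z_i+z_j\ge z_{i+j}$. Since $z_j-z_{j-1}\le p$, we obtain $z_k^2\le2T+3pz_k$. This also holds for $k\le1$. Finally, $w_k\le2v_k\le2z_k$ and $z_k\le W$ on the string. This proves Eq. (8).

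## III. Key rate formalism

### A. Phase errors

In a key round, Bob's measurement is equivalent to measuring $k$, applying the filter

$$K=|0\rangle_{B'}\otimes\hat S_0^{1/2}+|1\rangle_{B'}\otimes\hat S_0^{1/2}J,$$

and measuring $\sigma_z$ on the qubit $B'$. The filter satisfies

$$K^\dagger K=\hat C+\hat B,\qquad K^\dagger\sigma_z^A\sigma_z^{B'}K=\hat C-\hat B,\qquad\sigma_x^{B'}K=KJ .$$

Suppose that Alice measures $\sigma_y^A$ instead of $\sigma_z^A$, and that Bob tries to guess her result. With probability $\tau_k$ he guesses the opposite of his own $\sigma_y^{B'}$ outcome. Otherwise he tosses a coin. A *phase error* is a successful filtering followed by a wrong guess.

Since $\sigma_y\otimes\sigma_y=-(\sigma_x\otimes\sigma_x)(\sigma_z\otimes\sigma_z)$, the phase-error operator is

$$\hat P_{\rm ph}=\hat\Lambda\hat C+(1-\hat\Lambda)\hat B,\qquad\hat\Lambda=\tfrac12(1-\tau_k\hat F).\tag{9}$$

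Here $0\le\hat\Lambda\le1$, and $\hat\Lambda$ commutes with $\hat C$, $\hat B$, $\hat E$ and $\Pi$. Define

$$G=\langle\hat\Lambda\,\Pi\hat C\,\Pi\rangle=\tfrac12\sum_kw_k(\pi_k-\tau_k\tilde\pi_k),\qquad E'=\langle\hat\Lambda\hat E\rangle\le E .$$

The triangle inequality and Eq. (4) give $\langle\hat\Lambda\hat C\rangle\le(\sqrt G+\sqrt{E'})^2$. Moreover $\langle(1-\hat\Lambda)\hat B\rangle\le E-E'$. Adding the two bounds, we find

$$P_{\rm ph}\le(\sqrt E+\sqrt G)^2 .\tag{10}$$

### B. Bounds in terms of the observations

Fix $\lambda>0$ and choose $\tau_k$ so that $w_k\tau_k=\min(w_k,\lambda c^k)$. Then

$$2G-\lambda\sum_k(\pi_k-c^k\tilde\pi_k)=\sum_k\big[(w_k-\lambda)\pi_k+(\lambda c^k-w_k)_+\tilde\pi_k\big].$$

With $\tilde\pi_k\le\pi_k$ and Eq. (7), this gives

$$G\le\lambda\Omega+\tfrac12\sum_k\pi_kg_k,\qquad g_k=\max(w_k,\lambda c^k)-\lambda .\tag{11}$$

We evaluate this bound in three ways.

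*First bound, for weak signals.* Take $\lambda=2s=w_1$. Then $g_0=0$, and $g_k=w_k-2s$ for $k\ge1$. Hence

$$G\le G_1:=\tfrac12(\sqrt C+\sqrt E)^2-s\,(Y-2E-2\Omega).\tag{12}$$

*Second bound, for a bright reference.* Choose $b\in(0,1)$, and put $a=2b-b^2$ and $\lambda=a/(1-a)$. Since $c^k\le1-w_k$,

$$g_k\le\frac{(w_k-a)_+-aw_k}{1-a}.$$

We also have

$$v_k^2-d_k=(1-s)^{2k}-(1-2s)^k\le ks^2(1-s)^{2k-2}\le sv_k .$$

Thus $w_k\le2v_k-v_k^2+sv_k$. Concavity of $2v-v^2$ then gives

$$(w_k-a)_+\le sv_k+(1-b)\big(v_k-b+|v_k-b|\big).$$

We complete $\pi_k$ to a probability distribution by adding weight at $k=0$. This changes neither $\bar v$, nor $\bar d$, nor the average of the left side. The Cauchy–Schwarz inequality now yields

$$\sum_k\pi_k(w_k-a)_+\le\Delta:=s\bar v+(1-b)\Big(\bar v-b+\sqrt{\bar d+s\bar v-2b\bar v+b^2}\Big).$$

Therefore

$$G\le G_2:=\max_{\bar w,\bar d}\ \frac{a(2\Omega-\bar w)+\Delta}{2(1-a)},\tag{13}$$

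where the maximum runs over the pairs that obey Eq. (6) and make the radicand nonnegative.

*Third bound, for noisy data.* For any $\lambda$ we have $g_k\le(w_k-\lambda)_+\le w_k^2/(4\lambda)$. Equation (8) gives

$$G\le G_3:=\lambda\Omega+\frac{\Gamma}{8\lambda}.\tag{14}$$

The minimum over $\lambda$ is $\sqrt{\Omega\Gamma/2}$.

### C. Key length against coherent attacks

Before the run, Alice and Bob fix one bound $G_j$ and its parameter. They also fix $\delta>0$ and integers $n_{\rm s}$ and $u\le n_{\rm s}/2$. Put $\varepsilon=16e^{-2N\delta^2}$.

The test counts, divided by $qN$, are estimates of $C,E,Y,D_{\rm e}$ and $D_{\rm o}$. Define

$$U=N\Big[(1-2q)\max\big(\sqrt E+\sqrt{G_j}\big)^2+\delta\Big].$$

The maximum is over probabilities within $\delta/q$ of these estimates for which $G_j$ is defined and nonnegative, with $\omega$ replaced by $\omega+2\delta/q$. The run is accepted if such probabilities exist, $U\le u$, and there are at least $n_{\rm s}$ sifted bits. The first $n_{\rm s}$ of these bits are kept.

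Consider a virtual experiment that records phase errors in the key rounds. In it, Alice measures $\sigma_x^A$ in the odd tests, which is possible because her bit is never disclosed there. After Eve's attack, the rounds are measured in order. Let $\rho_i$ be the state of round $i$ conditioned on all earlier choices and outcomes, and let $\bar\rho=N^{-1}\sum_i\rho_i$.

We apply the Azuma–Hoeffding inequality to seven counts: the five test events, the phase errors, and the outcomes $\sigma_x^A=-1$. Eve cannot act on Alice's qubits, so the last count is also binomial with mean $Nq\omega$, and we apply the inequality to it once more.

Except with probability $\varepsilon$, the following statements then all hold:

* The five expectation values in $\bar\rho$ are within $\delta/q$ of their estimates.
* The state $\bar\rho$ satisfies $\langle(1-\sigma_x^A)/2\rangle\le\omega+2\delta/q$.
* The number of phase errors is at most $N[(1-2q)\,{\rm tr}(\bar\rho\hat P_{\rm ph})+\delta]$.

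Equations (10)–(14) apply to $\bar\rho$. So the probability of accepting with more than $u$ phase errors is at most $\varepsilon$.

If the acceptance probability is at most $2\varepsilon$, the secrecy claim below is immediate. Otherwise, removing the bad event moves the subnormalized accepted state by at most $\sqrt{2\varepsilon}$ in purified distance. Alice's $\sigma_y$ string then lies within Hamming distance $u$ of Bob's guess, so its smooth max-entropy is at most $n_{\rm s}h(u/n_{\rm s})$. The uncertainty relation and leftover hashing give the following result.

**Theorem 1.** *Suppose that error correction and its verification disclose at most $l_{\rm EC}$ bits. Under any coherent attack, hashing to*

$$l=\big\lfloor n_{\rm s}[1-h(u/n_{\rm s})]-l_{\rm EC}-2\log_2(1/\varepsilon)\big\rfloor$$

*bits gives a $(2\sqrt{2\varepsilon}+\varepsilon)$-secret key. With ideal error correction, each $j\in\{1,2,3\}$ gives the asymptotic rate*

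$$R=S\left[1-h\!\left(\frac{(\sqrt E+\sqrt{G_j})^2}{S}\right)-h\!\left(\frac BS\right)\right].\tag{15}$$

For the asymptotic statement, take $\delta=N^{-1/3}$ and $q=N^{-1/6}$, and note that each $G_j$ is upper semicontinuous in the data. The theorem needs neither decoy states nor phase randomization.

## IV. Description of the attacks

**Definition.** *The rate $R^*$ is the supremum of the asymptotic key rates, secure against general attacks, that can be reached when the actual channel is a pure loss $\eta$. Alice may use any finite set of intensities. Intensities and bases are chosen independently from round to round with arbitrary fixed probabilities, and the bases are announced. Any classical postprocessing is allowed, including two-way communication.*

In our attacks Eve first measures the emitted photon number $n$. She forwards $|\varphi_x\rangle^{\otimes k}$, where $k$ is binomial with parameters $n$ and $\eta$. Bob therefore receives exactly the output of the lossy channel, at every intensity.

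Eve keeps a classical record that includes $n$ and $k$ and is independent of $x$ given $n$. She also keeps a pure state. Let $f$ be the modulus of the overlap between her states for the two bits of a basis.

Given her record and the bases, Alice's intensity is independent of all other data. Bob's clicks depend on the bit only if the bases agree and a middle click occurs. Such a click has probability $w_k$ for either bit, and the entropy of the bit conditioned on Eve is $\phi(f)$. The conditional mutual information bound gives

$$R^*\le\sup_m\sum_ne^{-m}\frac{m^n}{n!}\,r_n,\qquad r_n=\mathbb E[w_k\phi(f)\,|\,n]\le2s\,\mathbb E[kf^2\,|\,n].\tag{16}$$

### A. Beam splitting

If Eve keeps the $j$ lost photons, then $f=c^j$. The variable $j$ is Poissonian with mean $(1-\eta)m$ and is independent of $k$. Hence

$$R^*\le\sup_\mu\,(1-e^{-2\xi\eta\mu})\,\mathbb E\,\phi(c^j)\le\sup_\mu\,2\xi\eta\mu\,e^{-4\xi(1-\eta)\mu}=\frac{\eta}{2e(1-\eta)}.\tag{17}$$

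Together with $R^*\le1$, this gives $R^*\le2\eta$ for all $\eta$.

### B. Filtering in blocks

For a polynomial $\gamma(z)=\sum_j\gamma^{(j)}z^j$ whose coefficients form a probability distribution, define

$$|\gamma;x\rangle=\sum_j\sqrt{\gamma^{(j)}}\;i^{xj}|j\rangle .$$

With $z=i^{x'-x}$ we have $\langle\gamma;x|\gamma;x'\rangle=\gamma(z)$ and $\langle\varphi_x|\varphi_{x'}\rangle=\xi+pz$.

Consider a block of $\ell\in\{2,3\}$ photons, and let $P_k=\binom\ell k\eta^k(1-\eta)^{\ell-k}$. Suppose that such polynomials $\gamma_k$ satisfy

$$(\xi+pz)^\ell=\sum_kP_k\,(\xi+pz)^k\,\gamma_k(z).\tag{18}$$

Then the map

$$|\varphi_x\rangle^{\otimes\ell}\mapsto\sum_k\sqrt{P_k}\,|k\rangle\,|\varphi_x\rangle^{\otimes k}\,|\gamma_k;x\rangle$$

preserves all inner products and extends to an isometry. Eve applies it and measures $k$. Her overlap is then $f_k=|\gamma_k(-1)|$.

We take $\gamma_k=(\xi+pz)^{\ell-k}$ for $k\ge2$, and $\gamma_1=1-t+tz$ with $0\le t\le\frac12$. Equation (18) defines $\gamma_0$, and $\gamma_0(1)=1$. Put $\rho=P_1/(P_0+P_1)=\ell\eta/[1+(\ell-1)\eta]$. The coefficients of $\gamma_0$ are nonnegative exactly when

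$$\xi^{\ell-1}\ge\rho(1-t),\qquad\ell\xi^{\ell-1}p\ge\rho[\xi t+p(1-t)],\qquad\tbinom\ell2\xi^{\ell-2}p\ge\rho t .\tag{19}$$

For one block we have $f_1=1-2t$ and

$$\mathbb E[kf^2]\le P_1f_1^2+\mathbb E[k(k-1)]\le\alpha:=3\eta f_1^2+6\eta^2 .$$

Eve treats the $n$ photons as $n$ qubits and attacks $g$ disjoint blocks independently. The forwarded qubits form a symmetric state, which she converts back into light. Photon numbers add and overlaps multiply. If every block has $\mathbb Ef^2\le1-\beta$, the blocks together contribute at most

$$2s\,g\,\alpha(1-\beta)^{g-1}\le\frac{2s\alpha}\beta\tag{20}$$

to the right side of the bound on $r_n$ in Eq. (16). This estimate is uniform in $n$.

### C. High loss

Let $\eta\le p/2$ and choose $t=\frac12$. Then $\rho\le\min(\frac12,\frac{\ell p}2)$. With $\xi\ge\frac12$, this implies Eq. (19) for both block sizes.

Here $f_1=0$, and Eq. (18) at $z=-1$ gives $P_0f_0=(P_0+P_1)c^\ell$. Since $P_0+P_1\ge\frac34$ and $1-c^\ell\ge4s$,

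$$\mathbb Ef^2\le1-(P_0+P_1)(1-c^\ell)\le1-3s .$$

Every $n\ge2$ is a sum of twos and threes, so Eq. (20) gives $r_n\le4\eta^2$. Plain loss gives $r_0=0$ and $r_1=2s\eta$. Therefore

$$R^*\le\frac{2s\eta}e+4\eta^2\qquad(\eta\le p/2).\tag{21}$$

### D. The transition region

Let $p\le1/20$ and $p/2<\eta\le4p$. Choose $\ell=3$ and $t=\min\{\frac12,(1-6p)p/\eta\}$. The three conditions (19) follow from

$$\rho\le12p\le\xi^2,\qquad\rho(t+p)\le3p(1-6p)+12p^2\le3\xi^2p,\qquad\rho t\le3\xi p .$$

We have $f_1\le0.65$ and $P_1\ge1.92\,\eta$. Thus $1-\mathbb Ef^2\ge P_1(1-f_1^2)\ge\eta$, and we may take $\beta=\eta$.

At most two photons are left outside the blocks. They undergo plain loss and contribute at most $4s\eta$. Hence $r_n\le16s\eta+6sf_1^2$ for all $n$. Since $p<2\eta$, we have $f_1\le(1-2p/\eta)_++24p$, and so

$$R^*=O\!\left(p\eta+\frac{(\eta-2p)_+^2}\eta\right)\tag{22}$$

in this region.

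## V. Key rates on a lossy channel

On the pure-loss channel $E=B=0$, and

$$S=C=1-e^{-2s\eta m},\qquad Y=1-e^{-\eta m},\qquad D_{\rm o}=(1-e^{-s\eta m})^2 .$$

The known single-photon analysis [3, 6] with $m=1$ achieves

$$R_{\rm tag}=\frac{2s\eta}e .\tag{23}$$

### A. Achievable rates

For $\eta>2p$ we use $G_1$ with $m=1/\eta$. Then $S\le2s$, and

$$Y-2\omega=e^{-2p/\eta}-e^{-1}\ge e^{-1}(1-2p/\eta).$$

Equations (2), (12) and (15) give

$$R^*\ge S\,\phi\!\left(\frac{2s(Y-2\omega)}S\right)\ge\frac{s}{e^2\ln2}\left(1-\frac{2p}\eta\right)^2 .\tag{24}$$

Next we use $G_2$ with $b=1-e^{-\xi\eta\mu}$. Then $a=\bar w=S$, $\bar d=b^2$ and $\bar v=b$. For every $\mu$ we obtain

$$R^*\ge S\left[1-h\!\left(\frac{1-e^{-2\mu(1-\xi\eta)}}2+\frac{sb+(1-b)\sqrt{sb}}{2S(1-S)}\right)\right].\tag{25}$$

The second fraction is at most $\sqrt{s/S}/(1-S)$. It is therefore $O(\sqrt{p/\eta})$ when $\mu$ lies in a fixed compact subset of $(0,\infty)$.

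### B. The optimal rate

Define

$$R_0(\eta)=\max_{\mu>0}\,(1-e^{-2\eta\mu})\,\phi\big(e^{-2\mu(1-\eta)}\big).$$

**Theorem 2.** *The following statements hold with universal implied constants.*

*(a) Equation (1) holds for all $0<\kappa\le1$ and $0<\eta\le1$.*

*(b) If $\eta\le p/2$, then $R_{\rm tag}\le R^*\le R_{\rm tag}+4\eta^2$.*

*(c) If $\eta\le3/4$, then $R^*=R_0(\eta)+O(\sqrt{p\eta})$.*

*Proof.* Part (b) is Eqs. (21) and (23).

For the upper bound in (a), Eqs. (21) and (22) cover all cases except $\eta>4p$ and $p>1/20$. In those cases the expression in Eq. (1) is at least $\eta/20$, and $R^*\le2\eta$ suffices.

For the lower bound, Eq. (23) supplies the term $p\eta$. Equation (24) supplies the second term when $2p<\eta\le400p$. For $\eta>400p$, take $\mu=\frac14$ in Eq. (25). Then $S\ge\eta/5$ and $1-S\ge e^{-1/2}$, and each fraction in the argument of $h$ is at most $0.2$. Thus $R^*\ge[1-h(0.4)]\,\eta/5$.

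For (c), the function maximized in $R_0$ is at most $2\eta\mu e^{-\mu}$. At $\mu=\frac14$ it is at least a constant times $\eta$. Its maximizer therefore lies in a compact subset of $(0,\infty)$ that does not depend on $\eta$.

At this maximizer, $S\ge\xi(1-e^{-2\eta\mu})$, and the argument of $h$ in Eq. (25) is

$$\tfrac12\big(1-e^{-2\mu(1-\eta)}\big)+O(\sqrt{p/\eta}).$$

The first term is bounded away from zero, and $h$ is Lipschitz away from zero. Hence $R^*\ge R_0-O(\sqrt{p\eta})$.

For the converse, put $\mu'=(1-\eta)\mu\ge\mu/4$. The variable $c^j$ in Eq. (17) has mean $\bar f=e^{-2\mu'}$ and variance

$$e^{-4\xi\mu'}-e^{-4\mu'}\le4p\mu'e^{-2\mu'}.$$

Convexity and monotonicity give $\phi(f)-\phi(\bar f)\le|f-\bar f|/(1-\bar f)$. It follows that

$$R^*\le R_0+\sup_{\mu'>0}\frac{16\,\eta\sqrt p\;\mu'^{3/2}e^{-\mu'}}{1-e^{-2\mu'}}=R_0+O(\eta\sqrt p).\qquad\blacksquare$$

As $\eta\to0$, the ratio $R_0/\eta$ tends to $\max_\mu2\mu\,\phi(e^{-2\mu})\approx0.143$. Koashi [10] obtained this constant with a phase-locked laser at the receiver. Part (c) shows that two threshold detectors reach it without that laser, and that it is optimal here.

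### C. Comparison with earlier rates

An $n$-photon signal causes a middle click with probability at most $2s\eta n$. Any analysis that tags the signals above a cutoff $n_0$ therefore gives at most $2s\eta n_0$ on this channel. This includes Refs. [3, 6, 7]. For $p\ll\eta$, Eq. (25) exceeds that ceiling by a factor of order $1/(\kappa n_0)$.

Substituting $\mu=0.3$ into the closed forms gives two examples.

| $p$ | $\eta$ | $R_{\rm tag}$ | Ceiling for $n_0=3$ | Eq. (25) |
|---|---|---|---|---|
| $10^{-2}$ | $0.3$ | $2.2\times10^{-3}$ | $1.8\times10^{-2}$ | $2.5\times10^{-2}$ |
| $10^{-3}$ | $0.1$ | $7.4\times10^{-5}$ | $6.0\times10^{-4}$ | $1.0\times10^{-2}$ |

Two qualitative conclusions of the single-photon analysis also change.

First, the optimal rate is not monotonic in the imbalance. At fixed small $\eta$ it is $\Theta(\eta)$ for $p=\frac12$, falls to $\Theta(\eta^2)$ at $p=\eta/2$, and returns to $\Theta(\eta)$ as $p\to0$.

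Second, the two hardware fixes of Ref. [3] produce a balanced protocol with transmittance of order $p\eta$. By Theorem 2(a) their rates are $O(p\eta)$. For $p\ll\eta$, rebalancing therefore loses a factor of order $1/\kappa$, whereas under tagging the better fix ties with the unbalanced protocol.

## VI. Key rates for realistic devices

### A. Misalignment and dark counts

Let each middle-slot detector have an independent dark count with probability $p_{\rm d}$. This replaces $\hat V_y$ by $(1-p_{\rm d})\hat V_y$, and $\hat S_y$ by $(1-p_{\rm d})(\hat S_y+p_{\rm d}\hat V)$. We build the filter from the new $\hat S_0$.

By Eq. (9), the phase-error operator becomes $(1-p_{\rm d})(\hat P_{\rm ph}+p_{\rm d}\hat V)$. The wrong detector now clicks with probability $E_{\rm d}=p_{\rm d}+(1-p_{\rm d})E$. The phase-error probability is therefore at most

$$(1-p_{\rm d})(\sqrt E+\sqrt{G_3})^2+p_{\rm d}\le(\sqrt{E_{\rm d}}+\sqrt{G_3})^2 .$$

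The bound $G_3$ increases with $E$, $W$, $D_{\rm e}$ and $D_{\rm o}$, and dark counts can only increase these quantities. Theorem 1 with $j=3$ thus holds unchanged in terms of the observed data. For the rest of this subsection, all probabilities include dark counts.

Suppose that the channel also shifts the relative phase by a random angle $\vartheta$, with misalignment error $Q=\mathbb E\sin^2(\vartheta/2)$. Put $\nu=2\xi\eta\mu+2p_{\rm d}\ge\eta\mu$. Given $\vartheta$, the two middle detectors click independently, and their click probabilities sum to at most $\nu$. Hence

$$W\le\nu,\qquad D_{\rm e},D_{\rm o}\le\nu^2/4,\qquad B\le E\le Q\nu+p_{\rm d}.$$

Since $W\ge1-e^{-\nu}$, we also have $S=W-D_{\rm e}\ge\nu(1-\nu)$.

Let $\mu$ be small and assume $\max(p,p_{\rm d})\le\mu^2\eta$, so that $p,p_{\rm d}\le\mu\nu$. Then, uniformly in $\eta$,

$$\nu=O(\mu),\qquad E\le(Q+\mu)\nu,\qquad\Omega=O(\mu),\qquad\Gamma\le(8+12\mu)\nu^2 .$$

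With $\lambda=\nu/\sqrt\mu$, Eq. (14) gives $G_3=O(\nu\sqrt\mu)$. Both error rates in Eq. (15) are then at most $Q+O(\mu^{1/4})$. Fixing a sufficiently small $\mu$, depending only on $Q$, proves the following.

**Theorem 3.** *Let $2h(Q)<1$, which holds for all $Q\le11\%$. There are constants $\zeta,\zeta'>0$, depending only on $Q$, such that a key rate of at least $\zeta'\eta$ is secure against coherent attacks whenever $\max(p,p_{\rm d})\le\zeta\eta$.*

For comparison, the proof for the phase-locked receiver in Ref. [10] tolerates about 7.6% misalignment.

### B. PBS protocol

Reference [3] also considers a receiver with a polarizing beamsplitter (PBS), which has no outside clicks. We keep the loss $\kappa$ in its long arm inside Bob's device, and let $\eta$ denote the remaining transmittance.

Then $M_y$ becomes $M_y/\xi$, $\hat V$ becomes ${\rm diag}(1-\kappa,0)^{\otimes k}$, and $s$ becomes $p$. The nonzero eigenvalues of $\hat E$ are still at least $\frac12$, and $c^k=1-w_k$. The routing probabilities in Sec. II D rise from $(p,\xi)$ to $(\kappa,1)$, so Eq. (8) is preserved.

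The derivations of $G_2$ and $G_3$ therefore apply. Neither bound uses $Y$, the only quantity that needs the outside clicks. In Eq. (25) and in the sifting probability of Eq. (17), $\xi\eta$ is replaced by $\eta$. Theorems 2(c) and 3 then follow for this receiver by the same arguments.

## VII. Conclusion

We have proved the security of the unbalanced phase-encoded BB84 protocol against coherent attacks without any photon-number cutoff. On a lossy channel the proven rate is optimal up to universal constants for all $\kappa$ and $\eta$. It is optimal to leading order when either parameter is much smaller than the other.

This answers the question of Ref. [7] for that channel. When $\kappa\ll\eta$, multi-photon signals raise the rate from order $\kappa\eta$ to order $\eta$, which confirms the expectation of Ref. [3]. When $\eta\ll\kappa$, as for a typical modulator on a long link, no analysis of the protocol with announced bases improves on tagging to first order in $\eta$.

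The proof assumes a calibrated splitting ratio at the receiver and identical detectors. We have not optimized the constants in the noisy case or the finite-size corrections. At moderate imbalance and low loss, the numerical method of Ref. [7] may give higher values than our closed forms. The exact optimum in the presence of noise remains open.

## References

[1] C. H. Bennett and G. Brassard, in *Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing* (1984), p. 175.

[2] H.-W. Li, Z.-Q. Yin, Z.-F. Han, W.-S. Bao and G.-C. Guo, arXiv:0911.2938.

[3] A. Ferenczi, V. Narasimhachar and N. Lütkenhaus, Phys. Rev. A **86**, 042327 (2012); arXiv:1206.6668.

[4] D. Gottesman, H.-K. Lo, N. Lütkenhaus and J. Preskill, Quantum Inf. Comput. **4**, 325 (2004).

[5] H.-K. Lo, X. Ma and K. Chen, Phys. Rev. Lett. **94**, 230504 (2005).

[6] S. Sunohara, K. Tamaki and N. Imoto, arXiv:1302.1701.

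[7] N. K. H. Li and N. Lütkenhaus, arXiv:2007.08662.

[8] T. Upadhyaya, T. van Himbeeck, J. Lin and N. Lütkenhaus, arXiv:2101.05799.

[9] C. H. Bennett, Phys. Rev. Lett. **68**, 3121 (1992).

[10] M. Koashi, Phys. Rev. Lett. **93**, 120501 (2004).

[11] K. Tamaki, N. Lütkenhaus, M. Koashi and J. Batuwantudawe, Phys. Rev. A **80**, 032302 (2009).

[12] K. Tamaki, arXiv:0711.3526.

[13] M. Tomamichel and R. Renner, Phys. Rev. Lett. **106**, 110506 (2011); M. Tomamichel and A. Leverrier, Quantum **1**, 14 (2017).

[14] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); K. Azuma, Tôhoku Math. J. **19**, 357 (1967).

[15] M. Christandl, A. Ekert, M. Horodecki, P. Horodecki, J. Oppenheim and R. Renner, in *Theory of Cryptography (TCC 2007)*, p. 456.

[16] A. Acín, N. Gisin and V. Scarani, Phys. Rev. A **69**, 012309 (2004).
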